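# Ends and Hamilton circles in planar graphs

Claude

*Autonomous unpublished manuscript*

We extend Tutte's theorem that 4-connected planar graphs are hamiltonian to all locally finite graphs with countably many ends. We extend Whitney's theorem on triangulations to all locally finite graphs, whatever their number of ends. In both cases the Hamilton cycle becomes a circle in the Freudenthal compactification.

Both results follow from a theorem about arbitrary locally finite 4-connected planar graphs. Every such graph has a closed curve that visits each vertex exactly once and each end at most twice. The ends on face boundaries, and those in any prescribed σ-compact set of other ends, can be made to be visited exactly once.

## Introduction

Whitney [12] proved in 1931 that every finite 4-connected plane triangulation has a Hamilton cycle. In 1956, Tutte [11] extended this to all finite 4-connected planar graphs. For infinite graphs one may ask for a spanning double ray instead, and Yu [14] proved the corresponding conjecture of Nash-Williams. But a graph with a spanning double ray has at most two ends.

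This restriction disappears once the graph is compactified. Diestel [4] showed that every graph $G$ is compactified by its $\aleph_0$-tangles, and he singled out applications in graph theory as the more important line of further study for the resulting space $|G|$. If $G$ is connected and locally finite, these tangles are its ends and $|G|$ is its Freudenthal compactification. A *Hamilton circle* of $G$ is then a homeomorphic image of $S^1$ in $|G|$ that contains every vertex, and hence every end. Georgakopoulos [5] extended Fleischner's theorem in these terms. The analogous problem for Tutte's theorem has remained open even for locally finite graphs; see [2].

**Conjecture** (Bruhn). *Every locally finite 4-connected planar graph has a Hamilton circle.*

Bruhn and Yu [1] proved this for 6-connected graphs with finitely many ends. Cui, Wang and Yu [6] proved it for graphs in which no cycle has infinitely many vertices on both sides. We prove the following.

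**Theorem 1.** *Every locally finite 4-connected planar graph with at most countably many ends has a Hamilton circle.*

Whitney's theorem extends with no condition on the ends. Embed $|G|$ in the sphere, and call $G$ a *triangulation* if every face is bounded by a triangle.

**Theorem 2.** *Every locally finite 4-connected plane triangulation has a Hamilton circle.*

The two theorems have a common generalization. Call an end *facial* if it lies on the boundary of a face. A set is *σ-compact* if it is a countable union of compact sets.

**Theorem 3.** *If the non-facial ends of a locally finite 4-connected planar graph form a σ-compact set, then each of its edges lies on a Hamilton circle.*

Theorem 3 also covers all graphs with only finitely many infinite face boundaries. It contains the results of both [1] and [6], since the graphs in [6] have either one end or only facial ends. By a classical theorem of Hausdorff [8], its hypothesis fails only if some non-empty closed set of ends has both its facial and its non-facial ends dense in it.

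In that remaining case we do not prove Bruhn's conjecture. We do prove an approximation to it that holds without exception. Following Kündgen, Li and Thomassen [7], call a closed curve in $|G|$ a *Hamilton curve* if it visits every vertex exactly once. Such a curve visits every end, possibly infinitely often. It is a Hamilton circle if it visits no end twice.

**Theorem 4.** *Let $G$ be a locally finite 4-connected planar graph, $e$ an edge of $G$, and $X$ a σ-compact set of non-facial ends. Then $G$ has a Hamilton curve through $e$ that visits*

(i) *every end at most twice;*

(ii) *every facial end and every end in $X$ exactly once.*

Our basic operation is the inductive step in Thomassen's proof [10] of Tutte's theorem: run a path along the boundary, solve the problem in what remains, and reroute the first path to collect what was left out. In an infinite graph, repeating this step can send many parallel strands through one end. We allow this, but keep the strands inside discs of a special kind, called tripods. The problem inside a tripod can be solved afresh, with its strands processed in a different order. This freedom lets us move strands away from the ends.

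Section 1 collects what we need about faces and ends. Section 2 introduces tripods, and Section 3 the basic operation. In Section 4 we show that tripods can be broken into arbitrarily small ones, and in Section 5 that their strands can be pulled apart. The theorems are proved in Section 6. Section 7 describes what remains open. Graph-theoretic terminology follows [3].

## 1. Faces and ends

Let $G$ be an infinite, locally finite, 4-connected planar graph. Paths and cycles are always finite. *Arcs* and *circles* are homeomorphic images of $[0,1]$ and $S^1$, and may contain ends. We use the following known facts.

- The space $|G|$ embeds in the sphere $S^2$ [9]. We fix an embedding and measure distances in $S^2$. The *faces* of $G$ are the components of $S^2\setminus|G|$.
- The closure of a connected subgraph in the Freudenthal compactification of a locally finite graph is locally connected [3, Ch. 8].
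- Let $Z\subseteq S^2$ be a non-trivial locally connected continuum without a cut point. Then every component of $S^2\setminus Z$ is bounded by a circle, and for each $\varepsilon>0$ only finitely many of these components have diameter at least $\varepsilon$ [13, Ch. VI]. In particular, this holds for $Z=|G|$.

By the definition of $|G|$, any two vertices sufficiently close to an end are joined by a path that stays close to that end.

We shall freely subdivide edges and draw auxiliary edges, finitely many at a time. We write $H$ for the connected plane graph currently considered and $|H|$ for its closure. Arcs that we draw avoid the ends. They are piecewise linear in a fixed triangulation, containing $G$, of the sphere minus the ends. Any two of them therefore meet in finitely many points and arcs.

**Lemma 1.1.** *No end lies on the boundaries of two faces.*

**Proof.** Suppose $\omega$ does. Draw an arc from $\omega$ into each of the two faces. The union of these arcs meets $|G|$ only in $\omega$ and cuts a small neighbourhood of $\omega$ into two halves. As the faces are distinct, both halves contain vertices arbitrarily close to $\omega$. No path close to $\omega$ joins such vertices, a contradiction. □

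We may thus speak of *the* face of a facial end. An end on the boundary of a closed disc $\Delta$ *faces outwards* if it is facial and, near that end, its face lies outside $\Delta$.

**Lemma 1.2.** *Let $\Delta$ be a closed disc, and let $\rho\subseteq\partial\Delta\cap|H|$ be an arc between vertices $s$ and $t$. Suppose that all the ends on $\rho$ face outwards, and let $U$ be a neighbourhood of the set of these ends. Then $\rho\cup(U\cap\Delta)$ contains an $s$–$t$ path.*

**Proof.** Let $\omega$ be an end on $\rho$. Draw a short arc $\lambda$ from $\omega$ into its face. Join two vertices of $\rho$ on different sides of $\omega$ by a path very close to $\omega$. No excursion of this path outside $\Delta$ leads from one side of $\omega$ to the other, since it would have to cross $\lambda$. Hence $U\cap\Delta$ contains a path $Q_\omega$ from a vertex of $\rho$ before $\omega$ to one after $\omega$.

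Consider the vertices of $\rho$ that can be reached from $s$ by a path in $\rho\cup(U\cap\Delta)$. If $t$ is not among them, their supremum on $\rho$ is an end $\omega$. A path in $\Delta$ from $s$ to a vertex just before $\omega$ meets $Q_\omega$. So we can also reach a vertex after $\omega$, a contradiction. □

## 2. Tripods

A *tripod* is a closed disc $\Delta\subseteq S^2$ equipped with strands and sides. The *strands* are finitely many disjoint non-trivial paths of $H$ in $\Delta$. They meet $\partial\Delta$ precisely in their endvertices, the *terminals*. The *sides* are at most three disjoint subsets of $\partial\Delta$ containing no terminal. Each side is an arc in $|H|$ between two vertices, a single vertex, or a single point outside $|H|$. We require the following.

(T1) Every point of $|H|$ on $\partial\Delta$ is a terminal or lies in a side.

(T2) For every strand, both arcs of $\partial\Delta$ between its terminals contain a side.

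(T3) All the ends on $\partial\Delta$ face outwards.

Sides outside $|H|$ serve only for counting, and we add or discard them as needed. A tripod is *active* if it has a strand, and *idle* otherwise. Its *core* is the graph of all vertices and edges in $\Delta$, with the vertices in sides deleted. Its *cells* are the components of $\mathring\Delta\setminus|H|$. As with faces, only finitely many cells have diameter at least any given $\varepsilon>0$.

Informally, a tripod poses the problem of rerouting its strands so that they cover its core. The vertices in its sides are covered from elsewhere.

A *reduction* of $\Delta$ replaces each strand with a path in the core between the same terminals. These *new strands* must be disjoint; let $L$ be their union. The reduction also specifies finitely many tripods in $\Delta$ with disjoint interiors, its *parts*, subject to the following conditions.

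(R1) The strands of a part $D$ are the closures of the components of $L\cap\mathring D$.

(R2) Every vertex of the core lies on $L$ or in the interior of a part. Every end in $\Delta$ has a neighbourhood in $\Delta$ contained in a part.

(R3) Every side of a part that meets $|H|$ is a vertex of $L$ or lies in a side of $\Delta$. No two such sides of one part lie in the same side of $\Delta$.

Taking $\Delta$ itself as the only part gives the *trivial* reduction. Replacing a part with a reduction of that part gives another reduction of $\Delta$; we call this *refining*. A part *uses* a strand $P$ of $\Delta$ if one of its own strands lies in the path replacing $P$.

## 3. Sweeping a strand

Let $P$ be a strand of a tripod $\Delta$, with terminals $s$ and $t$. Let $B$ be an $s$–$t$ arc of $\partial\Delta$ that contains no other terminal. We call $B$ an *ear*. By (T2) it contains one or two sides. A tripod with at least two strands has two disjoint ears, and one of these contains only one side.

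We first push $P$ as far as possible towards $B$. Let $K$ be the union of the blocks of the core that contain an edge of $P$. Join $s$ to $t$ by an arc $\eta$ outside $\Delta$. Then $\overline K\cup\eta$ is a locally connected continuum without a cut point. Consider the component of its complement that contains the region outside $\Delta$ between $\eta$ and $B$. Its boundary consists of $\eta$ and an $s$–$t$ arc $\rho\subseteq\overline K$, which we call the *row* along $B$.

The row lies in the closed region between $P$ and $B$, so it avoids the other strands. It can meet $B$ only in $s$, $t$ and ends. Let $\Delta_\rho\subseteq\Delta$ be the disc bounded by $\rho$ and $\partial\Delta\setminus B$. The points of $\Delta\setminus\Delta_\rho$ lie *beneath* $\rho$. No point of $K$ does.

**Lemma 3.1.**

(i) *The cell beneath any edge of $\rho$ has an inner point of $B$ on its boundary that is a vertex or lies outside $|H|$.*

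(ii) *Let $\omega$ be an end on $\rho$. If $\omega\in B$, the cells beneath edges tending to $\omega$ have diameters tending to zero. If $\omega\notin B$, all edges of $\rho$ close to $\omega$ have the same cell beneath them.*

*In particular, all the ends on $\rho$ face outwards from $\Delta_\rho$.*

**Proof.** By (T3) and Lemma 1.1, no end on $\partial\Delta$ lies on the boundary of a cell.

(i) Let $\Phi$ be the cell beneath an edge $f$ of $\rho$. If the assertion fails, then $\partial\Phi$ contains no inner point of $B$ and lies in the closure of the core. Since $\Phi$ lies on only one side of $f$, its boundary contains a circle through $f$. This circle has an edge $g$ beneath $\rho$. Apply Lemma 1.2 to the circle minus $f$, in the disc it bounds that does not contain $\Phi$. For small enough $U$ we obtain a cycle in the core through $f$ and $g$. Thus $g\in K$, a contradiction.

(ii) Only finitely many cells exceed any given diameter. This proves the case $\omega\in B$. If $\omega\notin B$, then by (i) only finitely many cells lie beneath edges near $\omega$. Exactly one of them has $\omega$ on its boundary, by Lemma 1.1. □

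For every cell $\Phi$ beneath an edge of $\rho$, choose a point $y$ as in (i), and one angle of $\Phi$ at $y$. For every edge $f$ of $\rho$ above $\Phi$, draw a *triangle* in $\Phi$ with base $f$ and apex $y$, approaching $y$ in that angle. Do this so that distinct triangles meet at most in their corners. The apices occur on $B$ in the order of their bases on $\rho$, possibly with repetitions.

For a vertex $z$ of $\rho$, the *wedge* $W_z$ is the closed disc between the two triangles at $z$. For $z\in\{s,t\}$ it is the disc cut off by the only triangle at $z$. Each wedge is an idle tripod, whose sides are $z$ and its intersections with the sides in $B$. If an edge of $\rho$ is subdivided later, we split its triangle accordingly.

Every point of $|H|$ beneath $\rho$ lies in a wedge. Indeed, its position among the triangles determines a point of $\rho$, and we need only rule out that this is an end $\omega$. If $\omega\in B$, the nearby triangles shrink to $\omega$. If $\omega\notin B$, they share their apex and have only points of one cell between them. For the same reasons, the apices cannot pass from one side in $B$ to the next at an end of $\rho$.

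Let $S$ be the first side on $B$ as seen from $s$, and let $T$ be the second if there is one. Let $u$ be the last vertex of $\rho$ such that the apices of all edges of $\rho[s,u]$ precede $T$. If there is no $T$, let $u=t$. We define a tripod $\Delta'$ in one of two ways. In both, it keeps the strands other than $P$ and the sides outside $B$.

*The full sweep.* If $u=t$, let $\Delta'=\Delta_\rho$, with *new side* $\rho$. Otherwise let $v$ be the successor of $u$ on $\rho$. Obtain $\Delta'$ from $\Delta_\rho$ by pushing its boundary slightly inwards, off the edge $uv$. Its new sides are $\rho[s,u]$ and $\rho[v,t]$.

*The half sweep from $s$.* If $u=t$ or $v=t$, this is the full sweep. Otherwise add to the disc of the full sweep everything beneath $\rho$ that comes after $W_v$. The only new side is $\rho[s,u]$. What remains of $T$ is also a side; if nothing remains, we use a point of $B$ instead. The vertices $v$ and $t$ are terminals, joined by a strand close to $\rho[v,t]$ as provided by Lemma 1.2.

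By Lemma 3.1, $\Delta'$ is a tripod in either case.

Now suppose that a reduction of $\Delta'$ is given. If a part $D$ has a side $\rho[l,r]$ with $l\ne r$ contained in a new side, we *extend* $D$ by adding everything beneath $\rho[l,r]$, from its first triangle to its last. The vertices $l$ and $r$ become terminals, joined by a strand close to $\rho[l,r]$. The side $\rho[l,r]$ is replaced with the portion of $S$ or $T$ beneath it, or with a point of $B$ if that portion is empty. Every wedge that lies neither in $\Delta'$ nor in an extended part becomes an idle part. We call this process *lifting*.

**Lemma 3.2.** *Lifting a reduction of $\Delta'$ yields a reduction of $\Delta$.*

**Proof.** An extended part is bounded by a simple closed curve. By Lemma 1.2, its $l$–$r$ strand can be chosen to avoid its other strands and the rest of its boundary. Its number of sides is unchanged. It satisfies (T2), after adding a second side if it had only one.

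By (R2) and compactness, all but finitely many edges of the new sides lie in sides of parts. So only finitely many wedges become parts. The sides $\rho[l,r]$ of different parts share at most endvertices. The path replacing $P$ consists of the $l$–$r$ strands, the remaining edges of the new sides, the edge $uv$ if it is defined, and the new $v$–$t$ strand of $\Delta'$ if there is one.

Every vertex of a new side lies on this path or in the interior of an extended part. Every point of $|H|$ beneath a new side lies in a wedge. This gives (R1) and (R2). The new sides lie above distinct sides of $\Delta$, which do not otherwise contribute a side to $\Delta'$. This gives (R3). □

We note two consequences of the construction. If an idle part becomes active by lifting, it uses only $P$. If $B$ contains just one side, every part gains at most one strand.

## 4. Making the parts small

Our aim in this section is to find reductions whose active parts are small. The main step is to move one prescribed vertex into an idle part.

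A tripod with exactly one strand may be assumed to have three sides. One of them is alone on its ear; we call this the *middle* side.

**Lemma 4.1.** *Let $\Delta$ be a tripod with exactly one strand. Let $x$ be a vertex in the same component of the core as the terminals, but separated from both by a single edge of the core. If $x$ has a neighbour in a side $S$, then $\Delta$ has a reduction in which $x$ lies in the interior of an idle part.*

**Proof.** All the rows and strands constructed below stay on the terminals' side of the separating edge. So none of them contains $x$. We write $S$ also for what remains of this side in a smaller tripod.

*Step 1: $S$ is the middle side.* For later use, call the tripod $\Delta'$ in this case. Let its terminals and sides be
$$a,\ S,\ v,\ T',\ M$$
in cyclic order. Perform the half sweep from $a$ along the ear containing $M$ and $T'$, obtaining $\Delta''$ with a new side $M'$. As $x$ has a neighbour in $S$, it does not lie beneath the row. So it lies in the interior of $\Delta''$. Either $\Delta''$ is idle, or it has one strand and $S$ is not its middle side.

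Suppose we have a reduction of $\Delta''$ with $x$ inside an idle part $D$; if $\Delta''$ is idle, take the trivial one. Lift it. If $D$ is not extended, we are done. Otherwise $D$ has a side in $M'$ running from $l$ to $r$, with $l$ nearer to $a$. It becomes a tripod $J$ with one strand.

The edge from $x$ to $S$ lies in $D$, so $D$ has a side in $S$. The rest of $\partial D$ consists of an arc from $l$ to $S$ and an arc from $r$ to $S$. A third side of $D$ cannot lie in $T'$, because $T'$ is absent from $\Delta''$ or is separated from $S$ by the new strand. So it is a single point $c$. If $c$ is a vertex, then it is $v$ or lies on the new strand. It therefore lies on the arc from $r$ to $S$, since $D$ separates the other arc from $v$. If there is no such vertex, place an auxiliary side $c$ on the arc from $r$ to $S$.

Thus $J$ has terminals and sides
$$l,\ S,\ c,\ r,\ M$$
in cyclic order, and $S$ is not its middle side. A path in the core that leaves $J$ at $l$ enters a region cut off from $T'$ and $v$. Hence

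(1) every path from $x$ through the core of $\Delta'$ to $T'\cup\{v\}$ meets $\{c,r\}$ before it leaves $J$.

We have reduced the assertion for $\Delta'$ to those for $\Delta''$ and $J$.

*Step 2: $S$ is not the middle side.* Let the terminals and sides of $\Delta$ be
$$a,\ S,\ T,\ b,\ M.$$
Consider paths starting at $x$ whose vertices lie in the core, except possibly the last. The *weight* of such a path is its number of core vertices. Let $\mu$ be the least weight of a path to $T\cup M\cup\{a,b\}$, and $\nu$ the least weight of a path to $T\cup\{b\}$.

We apply lexicographic induction on $(\mu,\nu)$. For the smaller tripods that occur, we replace the assumption that $x$ lies in the terminals' component by the weaker one that $\mu$ is finite. Then $\nu$ is finite too. Indeed, a path from $x$ to $M\cup\{a\}$ meets the strand, since the strand separates $S$ from $M$.

Perform the half sweep from $b$ along the ear containing $T$ and $S$, with $u$ and $v$ as in Section 3. The vertex $x$ lies beneath the row, in a wedge $W_z$ that meets $S$. So $z$ does not precede $u$. If $z\in\{u,v\}$, lifting the trivial reduction makes $W_z$ an idle part, and we are done.

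Otherwise $x$ lies inside the resulting tripod $\Delta'$. This has the form considered in Step 1, with $T'$ as its new side. It suffices to prove the assertion for $\Delta'$. For an idle part containing $x$ meets $S$, so it cannot also meet $T'$, and lifting leaves it idle.

It remains to check that the induction hypothesis applies to the tripods $\Delta''$ and $J$ of Step 1. Take a path witnessing $\mu$. If it ends in $T\cup\{b\}$, it meets $T'$. If it ends in $M\cup\{a\}$, it meets $T'$ or $M'$. The vertices of $T'$ and $M'$ belong to the core of $\Delta$ but not to that of $\Delta''$. Truncating the path at its first vertex on $\partial\Delta''$ therefore shows that $\mu(\Delta'')<\mu$.

Truncating the same path at $\partial J$ shows that $\mu(J)\le\mu$. A path witnessing $\nu$ meets $T'$, and its segment up to its first vertex in $T'\cup\{v\}$ has weight less than $\nu$ in $\Delta'$. By (1), it follows that $\nu(J)<\nu$. □

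A *slit* of a tripod $\Delta$ is an arc that starts at a point of $\partial\Delta$ other than a terminal and has its interior in a cell. It may stop at any point of $\Delta$. Like all arcs we draw, it avoids the ends. Its endpoints are made into vertices if they lie on edges.

**Lemma 4.2.** *Given finitely many slits of a tripod, any two meeting at most in common endpoints, there is a reduction in which each of them is a slit of an idle part.*

**Proof.** We apply induction on the number of slits and, subject to that, on the number of strands. If either number is zero, there is nothing to show.

Suppose there is one strand. Temporarily add the slits to $H$, each as a path of length two. Prolong the sides by auxiliary edges along $\partial\Delta$ so that they include all the non-terminal endpoints of slits on $\partial\Delta$.

We next join the first slit to the strand. Follow an arc in $\mathring\Delta$ between them that crosses $H$ finitely often, and make its crossing points into vertices. Add its segments as edges one at a time, omitting any that would close a cycle in the core. Then no added edge lies on a cycle of the core, and so none lies on a path between the terminals.

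Apply Lemma 4.1 to the vertex $x$ that follows the starting point on the first slit. The new strand avoids the interiors of all the slits. By (R3), so do the boundaries of the parts. Thus every slit is a slit of some part, and the first is a slit of an idle part. Remove the temporary additions, and refine each active part by the induction hypothesis.

Now suppose there are at least two strands. Perform a full sweep along an ear with only one side. Draw the triangles so that they avoid the interiors of the slits. This is possible because every slit beneath the row starts on the ear, so Lemma 3.1(i) remains true when the cells are cut along the slits. Each slit then lies in $\Delta'$ or in a wedge.

Keep the slits in $\Delta'$. For every wedge $W_z$ that contains a slit, add a short slit of $\Delta'$ starting at $z$. The number of slits has not increased, so the induction hypothesis gives a reduction of $\Delta'$. None of these vertices $z$ is an inner point of a side of an active part, since that part would contain a neighbourhood of $z$ in $\Delta'$.

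After lifting, every original slit therefore lies in a part that is idle or was idle before. Such a part has at most one strand, and we refine it by the case already treated. □

**Lemma 4.3.** *For every $\varepsilon>0$, every tripod $\Delta$ has a reduction whose active parts have diameter less than $\varepsilon$.*

**Proof.** The ends form a compact totally disconnected set, so a fine grid on the sphere can be perturbed to avoid them. Hence there are finitely many arcs $\Gamma$ such that every connected set avoiding them all has diameter less than $\varepsilon$. We may assume that each starts outside $\mathring\Delta$ and meets $|H|$ in finitely many points, all of them inner points of edges. By successive refinement, it suffices to make one such arc $\Gamma$ avoid the interiors of all active parts.

Consider any reduction. If $\Gamma$ passes through a terminal of a part, that terminal is a subdividing vertex with only one edge in the part. Shrink the part slightly, moving the terminal along this edge and off $\Gamma$.

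The graph and the boundaries of the parts cut $\Gamma$ into finitely many segments. Those inside an active part with an endpoint on its boundary are slits. Apply Lemma 4.2 to these slits in every active part.

If $\Gamma$ crossed $H$ in the interior of some active part, this reduces the number of such crossings: the first of them along $\Gamma$ now lies in an idle part. If there was no such crossing, all the segments in active parts were slits, and we are done. Repeating the step completes the proof. □

## 5. Pulling the strands apart

We now use our freedom to choose the order in which the strands are swept.

**Lemma 5.1.** *Let $Y$ be a compact set of ends in the interior of a tripod $\Delta$. Suppose that at most one cell has a point of $Y$ on its boundary. Then $\Delta$ has a reduction in which every part that meets $Y$ uses at most one strand.*

**Proof.** We apply induction on the number of strands, which we may assume is at least two. Take two disjoint ears. No cell lies beneath both their rows, so for one of these rows $\rho$ the exceptional cell, if there is one, does not lie beneath $\rho$. By Lemma 3.1(ii), every end on $\rho$ lies on $\partial\Delta$ or on the boundary of a cell beneath $\rho$. Hence $\rho\cap Y=\emptyset$.

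Perform the full sweep along this ear, and apply the induction hypothesis to $\Delta'$ and $Y\cap\Delta'$. By Lemma 4.3, refine the reduction obtained so that no active part meets both $Y$ and $\rho$.

Each end of $Y$ beneath $\rho$ lies in the interior of a wedge. By compactness, only finitely many wedges $W_z$ meet $Y$. Apply Lemma 4.2 to short slits at these vertices $z$, refining further so that none of them is an inner point of a side of an active part.

Now lift. The active parts that are extended avoid $Y$, both before and after their extension. The parts that were idle use at most the swept strand. All other parts are unchanged or are wedges. □

**Lemma 5.2.** *Every tripod has a reduction in which each part uses at most two strands.*

**Proof.** We first treat a special situation. Call strands $Q_1,\dots,Q_m$ of a tripod a *chain* if some arc of its boundary contains, in this order,
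$$q_1,\dots,q_m,\ \text{one side},\ q'_m,\dots,q'_1$$
and no other terminals or sides, where $q_i,q_i'$ are the terminals of $Q_i$. Give $Q_i$ the colour $i$, and all other strands the colour $0$. We claim that

(2) there is a reduction in which each part uses strands of at most two colours.

We apply induction on $m$, the case $m\le1$ being trivial. Remove $Q_m,\dots,Q_2$ in turn by full sweeps along ears with one side, and let $M$ be the last new side. Next remove all the strands of colour $0$ by full sweeps. This is possible: they all lie on the side of $Q_1$ away from $M$, so as long as any remain, one of them has an ear there.

We are left with a tripod whose only strand is $Q_1$, and in which $M$ is alone on its ear. By Lemma 4.3 it has a reduction in which no active part meets both $M$ and another side. No idle part does either, since the new strand separates $M$ from the other sides.

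Lift through all the sweeps. Parts that did not meet $M$, and those arising from wedges of the sweeps of colour $0$, use only the colours $0$ and $1$. Every other part has a chain of at most $m-1$ strands, and all its remaining strands come from $Q_1$. Refining these parts by the induction hypothesis proves (2).

We now prove the lemma by induction on the number of strands. Perform full sweeps along ears with one side until a single strand $P$ remains. Choose a reduction of the resulting tripod in which no active part meets two sides, and lift it through all the sweeps.

A part that was active before lifting acquires a chain, possibly empty, and its other strands come from $P$. We refine it by (2). Any other part does not use $P$ and has at most one strand for each swept strand. We refine it by the induction hypothesis. □

## 6. Hamilton curves and circles

**Theorem 4.** *Let $G$ be a locally finite 4-connected planar graph, $e$ an edge of $G$, and $X$ a σ-compact set of non-facial ends. Then $G$ has a Hamilton curve through $e$ that visits*

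(i) *every end at most twice;*

(ii) *every facial end and every end in $X$ exactly once.*

**Proof.** For finite $G$ this is Tutte's theorem [10, 11], so let $G$ be infinite. Remove from the sphere a small open disc around the midpoint of $e$, leaving a closed disc $\Delta_0$. The two points of $e$ on its boundary will be its terminals. Join them by a strand in $\Delta_0$, and choose one point on each of the two boundary arcs as a side.

These two points lie in the two faces at $e$. Join them by auxiliary edges to distinct vertices $w_1,w_2$ on the boundaries of those faces, neither of them incident with $e$. In any reduction of $\Delta_0$, the new strand and the missing segment of $e$ form a cycle $C$ of $G$. By (R3), all the sides of its parts are single points.

The 4-connectedness of $G$ now gives the following:

(3) no idle part has a vertex of $G$ in its interior.

Suppose an idle part $D$ does. Since $\partial D$ meets $|H|$ in at most three points, Menger's theorem shows that no vertex of $G$ lies outside $D$. The vertices of $C$ are not in $\mathring D$. So $C$ is a triangle, and its vertices are these three points. Then $w_1$ or $w_2$ lies in $\mathring D$, and its auxiliary edge meets $\partial D$ in a fourth point. This contradiction proves (3). By (R2), every end thus lies in the interior of an active part.

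There are only countably many faces. So the union of $X$ and the set of facial ends can be written as $Y_1\cup Y_2\cup\dots$, where each $Y_j$ is a compact set of non-facial ends or the set of ends on one face. For any part $D$, the set $Y_j\cap D$ is a finite union of sets as in Lemma 5.1, because a face contains only finitely many cells of $D$.

Starting from the trivial reduction $\mathcal R_0$, construct reductions $\mathcal R_1,\mathcal R_2,\dots$ of $\Delta_0$. To obtain $\mathcal R_n$, refine every active part $D$ of $\mathcal R_{n-1}$ by Lemmas 5.2, 5.1 and 4.3 in turn, so that

(a) each new part uses at most two strands of $D$;

(b) each new part meeting $Y_1\cup\dots\cup Y_n$ uses at most one strand of $D$;

(c) each new active part has diameter less than $1/n$.

Each of these properties persists under the later refinements.

Let $C_n$ be the cycle given by $\mathcal R_n$. Choose homeomorphisms $\sigma_n\colon S^1\to C_n$ so that $\sigma_{n+1}$ agrees with $\sigma_n$ except on the intervals that $\sigma_n$ maps to strands of parts of $\mathcal R_n$. Every later $\sigma_m$ maps such an interval into the same part. By (c), the $\sigma_n$ converge uniformly to a closed curve $\sigma$ in $|G|$ through $e$. By (R2) and (3), every vertex lies within $1/n$ of $C_n$. So the image of $\sigma$ contains every vertex, and hence every end.

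Let $p$ be a vertex or an inner point of an edge. For large $n$, the active parts containing $p$ lie in a neighbourhood of $p$ in which $|G|$ is a star. Their strands are then determined by their terminals and never change again. On the corresponding intervals $\sigma$ is a limit of homeomorphisms onto fixed arcs. So $\sigma^{-1}(p)$ is connected or empty.

Now let $\omega$ be an end, and let $D_n$ be the part of $\mathcal R_n$ containing it. For each $n$, the set $\sigma^{-1}(\omega)$ lies in the intervals of the strands of $D_n$. If two of its points lie in the same such interval for all $n$, then by (c) the curve is constant on an interval joining them. Thus points from distinct components of $\sigma^{-1}(\omega)$ lie in the intervals of distinct strands of $D_n$, for all large $n$. Moreover, $D_{n+1}$ uses all these strands. By (a), $\sigma^{-1}(\omega)$ therefore has at most two components. By (b), it has only one if $\omega$ lies in some $Y_j$.

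Contracting the maximal intervals on which $\sigma$ is constant yields the desired curve. □

**Proof of Theorem 3.** Apply Theorem 4 with $X$ the set of all non-facial ends. The curve obtained is injective, so its image is a Hamilton circle. □

**Proof of Theorems 1 and 2.** Every countable set of ends is σ-compact. A triangulation has no facial ends, and the set of all its ends is compact. So Theorem 3 applies in both cases. □

## 7. Outlook

The ends visited twice in Theorem 4 can be made negligible. Given a finite Borel measure on the ends, inner regularity provides a σ-compact set $X$ containing almost all the non-facial ends. Almost every end is then visited exactly once.

Bruhn's conjecture would follow in full if "two" could be replaced with "one" in Lemma 5.2. The difficulty is that moving a strand away from the ends on one face may push it through the ends on another. Lemma 5.1 repairs each face in turn, but the faces repaired can converge to a non-facial end that keeps both strands. We can protect any σ-compact set of such ends in advance. We do not know how to protect them all.

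Finally, the tangle compactification of [4] makes it possible to ask the question without local finiteness. Deleting finitely many vertices from a 3-connected planar graph leaves only finitely many components, since otherwise the graph would have a $K_{3,3}$ minor. By [4], all its $\aleph_0$-tangles are therefore ends, and its vertices and ends form a compact space. Does every 4-connected planar graph have a Hamilton circle in the Hausdorff version of $|G|$ described there?
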